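\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Cok}{\mathsf{Cok}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\simple}{\mathsf{sim}}
\DeclareMathOperator{\Serre}{\mathsf{Serre}}
\DeclareMathOperator{\T}{\mathsf{T}}
\DeclareMathOperator{\G}{\mathsf{G}}
\newcommand{\WL}{\mathsf{W}_L}
\newcommand{\WR}{\mathsf{W}_R}
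\newcommand{\op}{\mathrm{op}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}

\title{Wide intervals of torsion classes via kernels and cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asai and Pfeifer proved that an interval $[\UU,\TT]$ of torsion classes in an abelian length category is the join of its atoms exactly when $\WW:=\UU^\perp\cap\TT$ is a wide subcategory, and that the interval is then isomorphic to $\tors\WW$. We give a short self-contained proof. It rests on one observation: the objects all of whose morphisms into $\UU^\perp$ have kernel in $\TT$ and cokernel in $\UU^\perp$ form a torsion class. Semibricks are not used, and the brick labeling comes out as a corollary. The same observation yields their results on the Ingalls--Thomas correspondences and on widely generated torsion classes.
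\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Torsion classes in abelian categories go back to Dickson \cite{D}. For an abelian length category $\AA$ they form a complete lattice $\tors\AA$, whose Hasse arrows carry bricks as labels \cite{A,BCZ,DIRRT}. An interval $[\UU,\TT]$ of this lattice is studied through its \emph{heart} $\UU^\perp\cap\TT$. The following notions were introduced by Asai--Pfeifer \cite{AP}.

\begin{definition}\label{def:intervals}
Let $[\UU,\TT]$ be an interval in $\tors\AA$. Write $[\UU,\TT]^-$ for the set consisting of $\UU$ and the elements of the interval that cover $\UU$. Write $[\UU,\TT]^+$ for the set consisting of $\TT$ and the elements of the interval covered by $\TT$. The interval is called
\begin{itemize}
\item a \emph{wide interval} if its heart is a wide subcategory of $\AA$;
\item a \emph{join interval} if $\TT=\bigvee[\UU,\TT]^-$;
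\item a \emph{meet interval} if $\UU=\bigwedge[\UU,\TT]^+$.
\end{itemize}
\end{definition}

The motivating examples come from the $\tau$-tilting reduction of Jasso \cite{J}. The main results of \cite{AP} extend this reduction to all wide intervals, and recognize these intervals from the lattice alone.

\begin{theorem}[Theorems \ref{thm:reduction} and \ref{thm:join}; {\cite[Theorems 4.2, 5.2]{AP}}]\label{thm:main}
Wide intervals, join intervals and meet intervals in $\tors\AA$ are the same. If $[\UU,\TT]$ is such an interval, with heart $\WW$, then the following hold.
\begin{itemize}
\item[(1)] The map $\VV\mapsto\UU^\perp\cap\VV$ is an isomorphism of complete lattices $[\UU,\TT]\to\tors\WW$, with inverse $\XX\mapsto\T(\UU,\XX)=\UU*\XX$.
\item[(2)] This isomorphism preserves brick labels.
\item[(3)] The simple objects of $\WW$ are the labels of the arrows of $[\UU,\TT]$ ending at $\UU$, and also the labels of those starting at $\TT$.
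\end{itemize}
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. The difficult point is that join intervals are wide. The proof in \cite{AP} starts from the brick labeling theorem of \cite{DIRRT}. It shows that the labels of the arrows ending at $\UU$ form a semibrick, proves by induction that they filter every object of the heart, and then applies Ringel's theorem \cite[1.2]{R1} that the objects filtered by a semibrick form a wide subcategory. Later work such as \cite{ES} builds on the theorem as proved there.

We need none of these four steps. Instead we consider
\[
\GG:=\{X\in\AA\mid \text{$\Ker f\in\TT$ and $\Cok f\in\UU^\perp$ for all $f\colon X\to F$ with $F\in\UU^\perp$}\}.
\]
By the snake lemma, $\GG$ is a torsion class. By looking at one object of minimal length, we see that $\GG$ contains every cover of $\UU$ in $[\UU,\TT]$. So $\GG$ contains the join of these covers. For a join interval this says $\GG=\TT$, and then the heart is visibly closed under kernels and cokernels. The reduction theorem also needs no induction, since preimages can be written down as perpendicular categories.

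The same method identifies $\GG$ for every interval, wide or not.

\begin{proposition}[Proposition \ref{prop:formula}]
We have $\GG=\bigvee[\UU,\TT]^-$, and this is the largest $\VV\in[\UU,\TT]$ for which $[\UU,\VV]$ is wide.
\end{proposition}

In Sections \ref{sec:IT} and \ref{sec:widely} we deduce the remaining theorems of \cite{AP}, which concern the Ingalls--Thomas correspondences \cite{IT,MS} and widely generated torsion classes. Throughout, we assume only the Jordan--H\"older theorem and the basic facts on torsion pairs listed in Section \ref{sec:setting}.

Several ingredients have precedents. Conditions on kernels and cokernels of this kind originate with Ingalls--Thomas \cite{IT}. The closest earlier statement is due to Angeleri H\"ugel--Sentieri \cite[Definition 3.2, Lemma 3.3]{AS}, who show that the cokernel condition alone defines a torsion class; this is $\GG$ for $\TT=\AA$. A criterion for a heart to be wide, in terms of kernels and cokernels, appears in \cite[Section 7]{ALSV}. The object chosen in Lemma \ref{lem:cover} is the minimal extending module of Barnard--Carroll--Zhu \cite{BCZ}, and the argument for it is close to those of \cite{BCZ,DIRRT}. The bijection in Theorem \ref{thm:main}(1) has been generalized to arbitrary intervals by Tattar \cite{Ta} and Adachi--Enomoto--Tsukamoto \cite{AET}. Our contribution is to put the kernel and the cokernel condition into a single torsion class, so that passing to joins takes no work.

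\section{Setting and notation}\label{sec:setting}

\subsection{Torsion classes and wide subcategories}

We fix an essentially small abelian category $\AA$ in which all objects have finite length. Subcategories are full, closed under isomorphisms, and contain $0$. For collections of objects $\CC$ and $\CC'$, we use the following notation.
\begin{itemize}
\item $\CC^\perp$ consists of the $X$ with $\Hom(\CC,X)=0$, and ${}^\perp\CC$ of the $X$ with $\Hom(X,\CC)=0$.
\item $\CC*\CC'$ consists of the $X$ having a subobject $X'\in\CC$ with $X/X'\in\CC'$.
\item $\Filt\CC$ is the smallest extension-closed subcategory containing $\CC$.
\end{itemize}

A subcategory is a \emph{torsion class} if it is closed under extensions and factor objects, and a \emph{torsion-free class} if it is closed under extensions and subobjects. It is a \emph{Serre subcategory} if it is both. It is \emph{wide} if it is closed under extensions, kernels and cokernels. A wide subcategory $\WW$ is itself an abelian length category, and its inclusion into $\AA$ is exact. We write $\simple\WW$ for the set of isomorphism classes of its simple objects, and $\Serre\WW$ for the set of its Serre subcategories. A \emph{brick} is an object whose endomorphism ring is a division ring.

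Meets in $\tors\AA$ are intersections. The smallest torsion class containing $\CC$ is denoted by $\T(\CC)$, and $\T(\CC,\CC'):=\T(\CC\cup\CC')$. An \emph{arrow} $\VV\to\UU$ means a Hasse arrow: $\UU\subsetneq\VV$, with no torsion class strictly in between. Arrows, and joins and meets of non-empty sets, are the same in an interval as in $\tors\AA$.

We use the following standard facts \cite{D}; see also \cite[Sections 2, 3]{Th}.
\begin{itemize}
\item For any $\CC$, the subcategory ${}^\perp\CC$ is a torsion class and $\CC^\perp$ is a torsion-free class.
\item For $\UU\in\tors\AA$, each object $X$ has a subobject $t_\UU X\in\UU$ with $X/t_\UU X\in\UU^\perp$.
\item The map $\UU\mapsto\UU^\perp$ is an order-reversing bijection from torsion classes to torsion-free classes, with inverse $\FF\mapsto{}^\perp\FF$.
\end{itemize}

The torsion-free classes of $\AA$ are the torsion classes of $\AA^\op$. So each interval $[\UU,\TT]$ gives an anti-isomorphic interval $[\TT^\perp,\UU^\perp]$ in $\tors\AA^\op$. Its heart is ${}^\perp(\TT^\perp)\cap\UU^\perp=\UU^\perp\cap\TT$. This passage, which we call \emph{duality}, therefore preserves hearts and wide intervals, reverses arrows, and exchanges join intervals with meet intervals.

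\subsection{Hearts and atoms}

We record two elementary lemmas.

\begin{lemma}\label{lem:heart}
Let $[\UU,\TT]$ be an interval in $\tors\AA$ with heart $\HH$.
\begin{itemize}
\item[(1)] Every morphism from an object of $\TT$ to an object of $\UU^\perp$ has its image in $\HH$.
\item[(2)] We have $\TT=\UU*\HH$ and $\UU=\TT\cap{}^\perp\HH$.
\item[(3)] If $\Ker f\in\TT$ and $\Cok f\in\UU^\perp$ for all morphisms $f$ in $\HH$, then $\HH$ is wide.
\end{itemize}
\end{lemma}

\begin{proof}
Statements (1) and (3) hold because $\TT$ is closed under factor objects, $\UU^\perp$ under subobjects, and both under extensions. For (2), let $X\in\TT$. Then $X/t_\UU X\in\HH$, so $X\in\UU*\HH$. If also $X\in{}^\perp\HH$, then this factor object vanishes and $X\in\UU$. The reverse inclusions are clear.
\end{proof}

\begin{lemma}\label{lem:atoms}
The arrows of $\tors\AA$ ending at $0$ are the $\Filt S\to0$ with $S\in\simple\AA$, and $[0,\AA]$ is a join interval.
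\end{lemma}

\begin{proof}
By the Jordan--H\"older theorem, each $\Filt S$ is a torsion class whose only simple object is $S$. Every non-zero object has a simple factor object, so every non-zero torsion class contains some $\Filt S$. This proves the first claim. The join of all $\Filt S$ contains all simple objects, so it is $\AA$.
\end{proof}

\section{A torsion class defined by kernels and cokernels}\label{sec:key}

In this section we show that join intervals are wide. We allow an arbitrary subcategory $\CC$ in place of $\UU^\perp$, since this will be useful in Section \ref{sec:widely}.

\begin{definition}
For $\TT\in\tors\AA$ and a subcategory $\CC\subseteq\AA$, set
\[
\G(\TT,\CC):=\{X\in\AA\mid\text{$\Ker f\in\TT$ and $\Cok f\in\CC$ for all $f\colon X\to C$ with $C\in\CC$}\}.
\]
\end{definition}

\begin{lemma}\label{lem:key}
The subcategory $\G(\TT,\CC)$ is a torsion class between $\TT\cap{}^\perp\CC$ and $\TT$.
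\end{lemma}

\begin{proof}
Both inclusions follow by considering zero morphisms. Now fix an exact sequence $0\to X'\to X\xrightarrow{p}X''\to0$ and an object $C\in\CC$.

Suppose $X\in\G(\TT,\CC)$, and let $f\colon X''\to C$. Then $\Cok f=\Cok(fp)\in\CC$, and $\Ker f$ is a factor object of $\Ker(fp)\in\TT$. Hence $X''\in\G(\TT,\CC)$.

Suppose $X',X''\in\G(\TT,\CC)$, and let $f\colon X\to C$. It induces a commutative diagram with exact rows
\[
\xymatrix@R1.8em@C2em{
0\ar[r]&X'\ar[r]\ar@{->>}[d]^{f'}&X\ar[r]\ar[d]^{f}&X''\ar[r]\ar[d]^{f''}&0\\
0\ar[r]&f(X')\ar[r]&C\ar[r]&C/f(X')\ar[r]&0.
}
\]
The assumption on $X'$ gives $\Ker f'\in\TT$ and $C/f(X')\in\CC$. So the assumption on $X''$ applies to $f''$, and gives $\Ker f''\in\TT$ and $\Cok f''\in\CC$. By the snake lemma, $\Ker f\in\Ker f'*\Ker f''\subseteq\TT$ and $\Cok f\cong\Cok f''\in\CC$. Hence $X\in\G(\TT,\CC)$.
\end{proof}

In particular, $\G(\TT,\UU^\perp)\in[\UU,\TT]$ for every interval $[\UU,\TT]$.

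\begin{lemma}\label{lem:cover}
Let $\VV\to\UU$ be an arrow in $[\UU,\TT]$, with heart $\HH:=\UU^\perp\cap\VV$.
\begin{itemize}
\item[(1)] We have $\Hom(X,Y)\neq0$ for all non-zero $X,Y\in\HH$.
\item[(2)] We have $\VV\subseteq\G(\TT,\UU^\perp)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The torsion class $\VV\cap{}^\perp Y$ lies in $[\UU,\VV]$ and does not contain $Y$. So it equals $\UU$, and therefore does not contain $X$.

(2) By Lemma \ref{lem:heart}(2), $\HH\ne0$. Choose a non-zero $S\in\HH$ of minimal length. It suffices to show $S\in\G(\TT,\UU^\perp)$, because then $\VV\cap\G(\TT,\UU^\perp)$ is an element of $[\UU,\VV]$ other than $\UU$.

The zero morphisms from $S$ satisfy the required condition. A non-zero morphism $S\to F$ with $F\in\UU^\perp$ has its image in $\HH$, so it is monic by minimality. It remains to prove $F/S\in\UU^\perp$ for such an inclusion $S\subseteq F$.

Write $t_\UU(F/S)=E/S$ with $S\subseteq E\subseteq F$. Then $E\in\UU^\perp\cap(\VV*\UU)\subseteq\HH$, so (1) provides a non-zero $g\colon E\to S$. Since $\Hom(E/S,S)=0$, the restriction $g|_S$ is non-zero. It is therefore monic, hence an automorphism of $S$. Thus $E/S\cong\Ker g\subseteq F$ lies in $\UU\cap\UU^\perp=0$, which means that $F/S\in\UU^\perp$.
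\end{proof}

\begin{proposition}\label{prop:joinwide}
Every join interval is wide.
\end{proposition}

\begin{proof}
Let $[\UU,\TT]$ be a join interval. By Lemmas \ref{lem:key} and \ref{lem:cover}, $\G(\TT,\UU^\perp)$ is a torsion class containing every element of $[\UU,\TT]^-$. So it contains their join $\TT$, and Lemma \ref{lem:heart}(3) applies.
\end{proof}

The brick labeling of \cite{BCZ,DIRRT}, which is needed to state the reduction theorem, now follows.

\begin{corollary}\label{cor:label}
The heart of an arrow $\VV\to\UU$ contains exactly one brick $S$ up to isomorphism, and it equals $\Filt S$.
\end{corollary}

\begin{proof}
The interval $[\UU,\VV]$ is a join interval, so its heart $\HH\neq0$ is wide. By Lemma \ref{lem:cover}(1) and Schur's lemma, $\HH$ has just one simple object $S$, and $S$ is a brick. Hence $\HH=\Filt S$. Each non-zero $X\in\HH$ has an endomorphism $X\twoheadrightarrow S\hookrightarrow X$, so $X\cong S$ if $X$ is a brick.
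\end{proof}

We call $S$ the \emph{label} of the arrow. It depends only on the heart, so duality preserves labels.

\section{Reduction of wide intervals}\label{sec:reduction}

We next compare a wide interval with the lattice of torsion classes of its heart.

\begin{theorem}[{\cite[Theorem 4.2]{AP}}]\label{thm:reduction}
Let $[\UU,\TT]$ be a wide interval with heart $\WW$.
\begin{itemize}
\item[(1)] The map $\Phi\colon[\UU,\TT]\to\tors\WW$, $\VV\mapsto\UU^\perp\cap\VV$, is an isomorphism of complete lattices, and $\Phi^{-1}(\XX)=\UU*\XX=\T(\UU,\XX)$.
\item[(2)] The map $\Phi$ preserves the hearts of all subintervals, and hence the labels of all arrows.
\item[(3)] Taking labels gives a bijection from the arrows of $[\UU,\TT]$ ending at $\UU$ to $\simple\WW$. The same holds for the arrows of $[\UU,\TT]$ starting at $\TT$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Since the inclusion of $\WW$ is exact, $\Phi(\VV)=\WW\cap\VV$ is a torsion class in $\WW$. Lemma \ref{lem:heart}(2) gives
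\begin{equation}\label{eq:recover}
\VV=\UU*\Phi(\VV),
\end{equation}
so $\VV_1\subseteq\VV_2$ if and only if $\Phi(\VV_1)\subseteq\Phi(\VV_2)$.

Given $\XX\in\tors\WW$, let $\YY:=\WW\cap\XX^\perp$ be the corresponding torsion-free class of $\WW$. Then $\TT\cap{}^\perp\YY$ belongs to $[\UU,\TT]$, and $\Phi$ sends it to $\WW\cap{}^\perp\YY=\XX$. So $\Phi$ is an isomorphism of partially ordered sets, hence of complete lattices. By \eqref{eq:recover}, $\Phi^{-1}(\XX)=\UU*\XX$. In particular $\UU*\XX$ is a torsion class, so it equals $\T(\UU,\XX)$.

(2) Let $\VV_1\subseteq\VV_2$ in $[\UU,\TT]$. By \eqref{eq:recover} we have $\VV_1^\perp=\Phi(\VV_1)^\perp\cap\UU^\perp$. Hence $\VV_1^\perp\cap\VV_2=\Phi(\VV_1)^\perp\cap\Phi(\VV_2)$.

(3) The arrows of $\tors\WW$ ending at $0$ are the $\Filt S\to0$ with $S\in\simple\WW$, by Lemma \ref{lem:atoms}. Such an arrow has label $S$. So the first claim follows from (1) and (2), and the second follows by duality.
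\end{proof}

\section{Wide intervals as join and meet intervals}\label{sec:join}

We can now finish the proof of Theorem \ref{thm:main}.

\begin{theorem}[{\cite[Theorem 5.2]{AP}}]\label{thm:join}
For an interval $[\UU,\TT]$ in $\tors\AA$, the following are equivalent:
\begin{itemize}
\item[(a)] It is a wide interval.
\item[(b)] It is a join interval.
\item[(c)] It is a meet interval.
\end{itemize}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a): This is Proposition \ref{prop:joinwide}.

(a)$\Rightarrow$(b): By Theorem \ref{thm:reduction}(1), the interval is isomorphic to the lattice of all torsion classes of its heart. That lattice is a join interval by Lemma \ref{lem:atoms}.

(a)$\Leftrightarrow$(c): This is the dual of (a)$\Leftrightarrow$(b).
\end{proof}

The rest of the paper is not needed for Theorem \ref{thm:main}. We first determine $\G(\TT,\UU^\perp)$ for an arbitrary interval. The pushout argument below is modeled on \cite[Proposition 2.12]{IT}. The case $\TT=\AA$ also follows from \cite[Lemma 3.3]{AS} and \cite[Proposition 3.3]{ES}.

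\begin{proposition}\label{prop:formula}
Let $[\UU,\TT]$ be any interval and $\GG:=\G(\TT,\UU^\perp)$. Then $\GG=\bigvee[\UU,\TT]^-$, and $\GG$ is the largest $\VV\in[\UU,\TT]$ for which $[\UU,\VV]$ is wide.
\end{proposition}

\begin{proof}
Let $f\colon X\to F$ with $X\in\GG$ and $F\in\UU^\perp$. We claim that $\Ker f\in\GG$. Given $g\colon\Ker f\to F'$ with $F'\in\UU^\perp$, form the pushout
\[
\xymatrix@R1.8em@C2em{
0\ar[r]&\Ker f\ar[r]\ar[d]^{g}&X\ar[r]\ar[d]^{h}&\Image f\ar[r]\ar@{=}[d]&0\\
0\ar[r]&F'\ar[r]&P\ar[r]&\Image f\ar[r]&0.
}
\]
The lower row shows $P\in\UU^\perp$. Since $X\in\GG$, we get $\Ker g\cong\Ker h\in\TT$ and $\Cok g\cong\Cok h\in\UU^\perp$. This proves the claim.

As also $\Cok f\in\UU^\perp$, Lemma \ref{lem:heart}(3) shows that $[\UU,\GG]$ is wide. Moreover $[\UU,\GG]^-=[\UU,\TT]^-$ by Lemma \ref{lem:cover}. So Theorem \ref{thm:join} gives $\GG=\bigvee[\UU,\TT]^-$. It also gives $\VV=\bigvee[\UU,\VV]^-\subseteq\GG$ for each wide interval $[\UU,\VV]$ with $\VV\subseteq\TT$.
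\end{proof}

\begin{example}
Let $\UU=0$. Then $\G(\TT,\AA)$ consists of the objects all of whose subobjects lie in $\TT$, so it is the largest Serre subcategory contained in $\TT$. Here the cokernel condition is empty, and only the kernel condition detects whether $[0,\TT]$ is wide.
\end{example}

\section{Wide intervals and the Ingalls--Thomas correspondences}\label{sec:IT}

For a torsion class $\TT$ and a torsion-free class $\FF$, the following subcategories were defined in \cite{IT,MS}:
\begin{align*}
\WL(\TT)&:=\{X\in\TT\mid\text{$\Ker f\in\TT$ for all $f\colon Y\to X$ with $Y\in\TT$}\},\\
\WR(\FF)&:=\{X\in\FF\mid\text{$\Cok f\in\FF$ for all $f\colon X\to Y$ with $Y\in\FF$}\}.
\end{align*}
The two constructions are exchanged by passing to $\AA^\op$. They are known to produce wide subcategories, and the next proof shows this again.

\begin{theorem}[{\cite[Theorem 6.7]{AP}}]\label{thm:serre}
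Let $\TT\in\tors\AA$. Then $\WL(\TT)$ is wide, and the following hold.
\begin{itemize}
\item[(1)] Taking labels is a bijection from the arrows of $\tors\AA$ starting at $\TT$ to $\simple\WL(\TT)$.
\item[(2)] The maps $\WW\mapsto\TT\cap{}^\perp\WW$ and $\UU\mapsto\UU^\perp\cap\TT$ are mutually inverse bijections between $\Serre\WL(\TT)$ and $\{\UU\in\tors\AA\mid\text{$[\UU,\TT]$ is a wide interval}\}$.
\end{itemize}
\end{theorem}

\begin{proof}
We prove the dual statement. Fix $\UU\in\tors\AA$ and put $\GG:=\G(\AA,\UU^\perp)$. By definition, the heart of $[\UU,\GG]$ is $\RR:=\WR(\UU^\perp)$. By Proposition \ref{prop:formula}, this interval is wide, and it contains every arrow ending at $\UU$ and every wide interval $[\UU,\VV]$.

Now apply Theorem \ref{thm:reduction} to $[\UU,\GG]$. By part (3), the arrows ending at $\UU$ correspond to $\simple\RR$ through their labels. By part (1), taking hearts is a bijection from the wide intervals $[\UU,\VV]$ to the torsion classes of $\RR$ that are closed under kernels. These are exactly the Serre subcategories of $\RR$, since any subobject $X'\subseteq X$ is the kernel of $X\to X/X'$.

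By duality, $\WL(\TT)$ is wide, (1) holds, and the second map in (2) is a bijection. Its inverse is the first map by Lemma \ref{lem:heart}(2).
\end{proof}

\begin{corollary}[{\cite[Theorem 6.6]{AP}}]
For an interval $[\UU,\TT]$ with heart $\WW$, the following are equivalent:
\begin{itemize}
\item[(a)] $\WW$ is wide.
\item[(b)] $\WW\in\Serre\WL(\TT)$.
\item[(c)] $\WW\in\Serre\WR(\UU^\perp)$.
\item[(d)] $\WW=\WR(\UU^\perp)\cap\WL(\TT)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:serre} and its dual, (a) implies (b) and (c). Together these give (d), because $\WR(\UU^\perp)\cap\WL(\TT)\subseteq\WW$ always holds. Each of (b), (c), (d) implies (a), since Serre subcategories and intersections of wide subcategories are wide.
\end{proof}

\section{Torsion classes generated by wide subcategories}\label{sec:widely}

A torsion class is \emph{widely generated} if it equals $\T(\WW)$ for some wide subcategory $\WW$. For related treatments of the next result, see \cite[Subsection 3.2]{BCZ} and \cite[Theorem 2.8]{R2}. The implication (a)$\Rightarrow$(b) is due to \cite{IT,MS}; here it is one more application of Lemma \ref{lem:key}.

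\begin{theorem}[{\cite[Theorem 7.2]{AP}}]
Let $\TT\in\tors\AA$, and let $\LL$ be the set of labels of the arrows starting at $\TT$. The following are equivalent:
\begin{itemize}
\item[(a)] $\TT$ is widely generated.
\item[(b)] $\TT=\T(\WL(\TT))$.
\item[(c)] $\TT=\T(\LL)$.
\item[(d)] Each torsion class $\UU\subsetneq\TT$ is contained in $\UU'$ for some arrow $\TT\to\UU'$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:serre}, $\WL(\TT)$ is wide and equals $\Filt\LL$. This gives (b)$\Rightarrow$(a) and (b)$\Leftrightarrow$(c).

(a)$\Rightarrow$(b): Let $\TT=\T(\WW)$ with $\WW$ wide. The torsion class $\G(\TT,\WW)$ contains $\WW$, so it contains $\TT$. Hence $\WW\subseteq\WL(\TT)\subseteq\TT$, and (b) follows.

(c)$\Rightarrow$(d): Given $\UU\subsetneq\TT$, there is an arrow $\TT\to\UU'$ whose label $S$ is not in $\UU$. Since $\TT=\UU'*\Filt S$, every object of $\TT$ outside $\UU'$ has $S$ as a factor object. Hence $\UU\subseteq\UU'$.

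(d)$\Rightarrow$(c): If $\T(\LL)\subsetneq\TT$, then $\LL\subseteq\UU'$ for some arrow $\TT\to\UU'$. The label of this arrow would lie in $\UU'\cap(\UU')^\perp=0$, which is impossible.
\end{proof}

\begin{thebibliography}{DIRRT}

\bibitem[AET]{AET} T. Adachi, H. Enomoto, M. Tsukamoto, \emph{Intervals of $s$-torsion pairs in extriangulated categories with negative first extensions}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 451--469.

\bibitem[ALSV]{ALSV} L. Angeleri H\"ugel, R. Laking, J. \v{S}\v{t}ov\'{\i}\v{c}ek, J. Vit\'oria, \emph{Mutation and torsion pairs}, arXiv:2201.02147.

\bibitem[AS]{AS} L. Angeleri H\"ugel, F. Sentieri, \emph{Wide coreflective subcategories and torsion pairs}, arXiv:2304.00845.

\bibitem[A]{A} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN (2020), no.~16, 4993--5054.

\bibitem[AP]{AP} S. Asai, C. Pfeifer, \emph{Wide subcategories and lattices of torsion classes}, Algebr. Represent. Theory \textbf{25} (2022), 1611--1629. Numbering follows arXiv:1905.01148.

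\bibitem[BCZ]{BCZ} E. Barnard, A. Carroll, S. Zhu, \emph{Minimal inclusions of torsion classes}, Algebr. Comb. \textbf{2} (2019), 879--901.

\bibitem[DIRRT]{DIRRT} L. Demonet, O. Iyama, N. Reading, I. Reiten, H. Thomas, \emph{Lattice theory of torsion classes: Beyond $\tau$-tilting theory}, arXiv:1711.01785.

\bibitem[D]{D} S. E. Dickson, \emph{A torsion theory for Abelian categories}, Trans. Amer. Math. Soc. \textbf{121} (1966), 223--235.

\bibitem[ES]{ES} H. Enomoto, A. Sakai, \emph{ICE-closed subcategories and wide $\tau$-tilting modules}, arXiv:2010.05433.

\bibitem[IT]{IT} C. Ingalls, H. Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009), 1533--1562.

\bibitem[J]{J} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN (2015), no.~16, 7190--7237.

\bibitem[MS]{MS} F. Marks, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion classes, wide subcategories and localisations}, Bull. Lond. Math. Soc. \textbf{49} (2017), 405--416.

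\bibitem[R1]{R1} C. M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem[R2]{R2} C. M. Ringel, \emph{Brick chain filtrations. A report}, arXiv:2411.18427.

\bibitem[Ta]{Ta} A. Tattar, \emph{Torsion pairs and quasi-abelian categories}, arXiv:1907.10025.

\bibitem[Th]{Th} H. Thomas, \emph{An introduction to the lattice of torsion classes}, arXiv:2102.08527.

\end{thebibliography}

\end{document}
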